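\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\pot}{\text{\P}}
\newcommand{\st}[1]{\mathbf{#1}}
\newcommand{\slice}[1]{\check{\mathbf{#1}}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\bpot}{\mathrm{B}}

\title{One Induction for Level Theory\\[1ex]
\large A short proof that the levels of a cumulative hierarchy are well-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} Button's fundamental theorem of level theory derives the well-ordering of the levels from Extensionality and Separation alone. I prove it by choosing a single minimal counterexample, with no preliminary analysis of histories. The proof applies to any class whose members are potentiations of sets of its members. Consequently, the equivalence of Stage Theory and Level Theory needs no further induction. Nor does it need the assumption that `before' is transitive.
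\end{quote}

\noindent
Suppose that every set turns up at some stage, and that what turns up at a stage is exactly the sets of things that turned up earlier. This description does not mention well-ordering. Even so, it forces the sets into well-ordered levels. That discovery is Scott's \cite{Scott}. Button \cite{LT1}, simplifying work of Montague, Scott, Derrick and Potter, expresses it in two results. The first is his fundamental theorem, and the second ties it to the talk of stages.\footnote{These are Theorems 3.10 and 4.1 of \cite{LT1}. The definitions are in \S\ref{s:theories}.}

\begin{mainthm}[Extensionality, Separation]\label{thm:A}
Membership well-orders the levels.
\end{mainthm}
\begin{mainthm}\label{thm:B}
Stage Theory and Level Theory have the same theorems in the language of sets.
\end{mainthm}

\noindent
Button proves Theorem \ref{thm:A} by showing that levels are transitive, then showing by induction that members of histories are levels, and then comparing levels by a double induction. For Theorem \ref{thm:B}, he repeats the comparison for stages and matches stages with levels by one more induction.

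My aim is to replace all of these inductions with one. Two ideas suffice. The first is to prove the asymmetric statement that \emph{$s \in t$ or $t \subseteq s$}: any counterexample yields another in which $s$ has moved to the other side, so two steps take us inside $s$. The second is to treat levels and members of histories together, without first asking whether they are the same things.

The whole proof of Theorem \ref{thm:A} is in \S\ref{s:wo}. Theorem \ref{thm:B} and external quasi-categoricity follow in \S\S\ref{s:equiv}--\ref{s:cat}. The definitions of the theories, and the Russellian Lemma \ref{lem:min}, come from Button and his predecessors; I set out these and other debts in \S\ref{s:history}. Two appendices, which the main text does not use, apply the method to the boolean and potentialist hierarchies of \cite{LT3} and \cite{LT2}.

\setcounter{section}{-1}
\section{Preliminaries}
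The background logic is classical second-order logic with Comprehension. I speak of classes rather than properties, and use capital letters for them. Outside \S\ref{s:cat}, classes may equally be read as first-order formulas with parameters, and the axioms as schemes. A chain such as $x \subseteq r \in s$ means $x \subseteq r \land r \in s$.

A member $s$ of a class $F$ is \emph{minimal} in $F$ iff no member of $F$ belongs to $s$. Membership \emph{well-orders} $K$ iff it is a strict linear order on $K$ and every non-empty subclass of $K$ has a minimal member. The axioms used by a result appear in brackets beside it.

\section{Levels and stages}\label{s:theories}
Here are the definitions from \cite[\S\S1--2]{LT1}, unchanged.

\begin{define}
The \emph{potentiation} of $a$ is $\pot a = \{x : \exists c\,(x \subseteq c \in a)\}$. A set $h$ is a \emph{history} iff $s = \pot(s \cap h)$ for all $s \in h$. A \emph{level} is a set of the form $\pot h$, where $h$ is a history.
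\end{define}

\noindent
Potentiations are not assumed to exist: `$s = \pot a$' just says that the members of $s$ are the subsets of members of $a$. Level Theory, $\LT$, has these axioms:
\begin{description}
\item[Extensionality.] Sets with the same members are identical.
\item[Separation.] For any set $a$ and class $F$, there is a set $a \cap F$.
\item[Stratification.] Each set is a subset of a level.
\end{description}
Stage Theory, $\ST$, has a second sort of variable, $\st r, \st s, \st t$, for stages. Read $\st r < \st s$ as `$\st r$ is before $\st s$', and $a \preceq \st s$ as `$a$ is found at $\st s$'. Let $a \prec \st s$ abbreviate $\exists \st r\,(a \preceq \st r < \st s)$. The axioms are Extensionality and:
\begin{description}
\item[Order.] If $\st r < \st s < \st t$, then $\st r < \st t$.
\item[Staging.] For each $a$, there is some $\st s$ with $a \preceq \st s$.
\item[Priority.] If $x \in a \preceq \st s$, then $x \prec \st s$.
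\item[Specification.] If $x \prec \st s$ for all $x \in F$, then some $a \preceq \st s$ has exactly the members of $F$.
\end{description}

\section{The well-ordering theorem}\label{s:wo}
I need just one new notion.

\begin{define}
A class $K$ is a \emph{chronicle} iff each member of $K$ is $\pot a$ for some set $a \subseteq K$.
\end{define}

\noindent
Fix a chronicle $K$. For all $r, s, t \in K$ and all $x$:
\begin{itemize}
\item[(P)] if $x \subseteq r \in s$, then $x \in s$;
\item[(W)] if $t \nsubseteq s$, then some member of $K$ is in $t$ but not in $s$.
\end{itemize}
Here (P) holds because $s$ is a potentiation. For (W), let $t = \pot a$ with $a \subseteq K$, and take $x \in t$ with $x \notin s$. Then $x \subseteq r \in a$ for some $r$. This $r$ is in $K$ and in $t$, and $r \notin s$ by (P).

The first lemma is the familiar use of Russell's paradox.\footnote{It is essentially \cite[Lemma 3.5]{LT1}; see \S\ref{s:history}.}

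\begin{lem}[Separation]\label{lem:min}
Every non-empty $F \subseteq K$ has a minimal member.
\end{lem}
\begin{proof}
Separating from any one member of $F$, form
\[ d = \{x : x \notin x \text{ and } x \text{ is in every member of } F\}. \]
If $d$ were in every member of $F$, we would have $d \in d \leftrightarrow d \notin d$. So $d \notin s$ for some $s \in F$. Every $r \in F$ has $d \subseteq r$, and hence $r \notin s$ by (P).
\end{proof}

\noindent
The second lemma contains the one induction.

\begin{lem}[Separation]\label{lem:compare}
If $s, t \in K$, then $s \in t$ or $t \subseteq s$.
\end{lem}
\begin{proof}
For $s, t \in K$, say that $s$ \emph{clashes with} $t$ iff $s \notin t$ and $t \nsubseteq s$. Then:
\begin{center}
\emph{if $s$ clashes with $t$, then some member of $t$ clashes with $s$.}
\end{center}
Indeed, (W) gives $r \in K$ with $r \in t$ and $r \notin s$; and $s \nsubseteq r$, since otherwise $s \in t$ by (P).

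If there are any clashes, let $s$ be minimal among the sets which clash with something, using Lemma \ref{lem:min}. By the displayed claim, some $r$ clashes with $s$. By the claim again, some member of $s$ clashes with $r$. This contradicts the choice of $s$.
\end{proof}

\begin{thm}[Extensionality, Separation]\label{thm:chron}
Membership well-orders any chronicle $K$. Moreover, if $s, t \in K$ and $s \in t$, then $s \subseteq t$.
\end{thm}
\begin{proof}
Let $s, t \in K$. If $s \in t$, then $t \notin s$, by Lemma \ref{lem:min} for the class $\{s,t\}$; so $s \subseteq t$ by Lemma \ref{lem:compare}. Thus membership is asymmetric and transitive on $K$. If $s \notin t$ and $t \notin s$, then Lemma \ref{lem:compare} gives both inclusions, so $s = t$. Lemma \ref{lem:min} supplies minimal members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L$ comprise the levels and the members of histories. Each $s \in L$ is either $\pot h$ or $\pot(s \cap h)$ for some history $h$, and $h \subseteq L$. So $L$ is a chronicle. Membership therefore well-orders $L$, and hence its subclass of levels.
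\end{proof}

\section{The equivalence of the two theories}\label{s:equiv}
The structural facts about levels, which Button establishes on the way to Theorem \ref{thm:A}, are now corollaries.

\begin{lem}[Extensionality, Separation]\label{lem:level}
If $K$ is a chronicle and $s \in K$, then $s = \pot(s \cap K)$, and $s$ is a level.
\end{lem}
\begin{proof}
Let $h = s \cap K$, and let $s = \pot a$ with $a \subseteq K$. Since $a \subseteq h$, each member of $s$ is a subset of a member of $h$. The converse is (P). So $s = \pot h$, which proves the first claim for every member of $K$.

If $r \in h$, then $r \subseteq s$ by Theorem \ref{thm:chron}. So $r \cap h = r \cap K$, and $r = \pot(r \cap h)$ by the first claim. Thus $h$ is a history.
\end{proof}

\noindent
In particular, $L$ contains only levels. So \emph{the levels form the largest chronicle}, and to show that some sets are levels we need only check that they form a chronicle. I will do this for the sets determined by stages. Let $\ST^-$ be $\ST$ without Order.

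\begin{lem}[$\ST^-$]\label{lem:STLT}
The axioms of $\LT$ hold.
\end{lem}
\begin{proof}
Given $a$ and $F$, take $\st s$ with $a \preceq \st s$. Priority and Specification then yield $a \cap F$. So Separation holds.

By Specification, each stage $\st s$ has a \emph{slice}, $\slice s = \{x : x \prec \st s\}$. By Priority in one direction, and Specification and Extensionality in the other,
\begin{equation}\label{eq:found}
a \preceq \st s \quad\text{iff}\quad a \subseteq \slice s.
\end{equation}
Hence $x \in \slice s$ iff $x \subseteq \slice r$ for some $\st r < \st s$. In particular, $\slice r \in \slice s$ whenever $\st r < \st s$. So $\{\slice r : \st r < \st s\}$ is a set by Separation, and its potentiation is $\slice s$. The slices therefore form a chronicle, and are levels by Lemma \ref{lem:level}. Now Staging and \eqref{eq:found} give Stratification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
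By Lemma \ref{lem:STLT}, every theorem of $\LT$ is a theorem of $\ST^-$, and so of $\ST$.

For the converse, use Button's translation: read stages as levels, $<$ as $\in$, and $\preceq$ as $\subseteq$. This fixes every sentence in the language of sets, and sends Comprehension instances to Comprehension instances. Work in $\LT$. By Lemma \ref{lem:level} for $L$, the translation of $x \prec \st s$ is equivalent to $x \in \st s$. So Priority becomes trivial, and Specification follows from Separation. Staging becomes Stratification, and Order holds by Theorem \ref{thm:A}.
\end{proof}

\noindent
The proof shows slightly more than was promised: \emph{deleting Order from $\ST$ loses no theorem about sets}. This is not because Order follows from the other axioms. Let the sets be the members of $V_3$. Take three stages, $0$, $1$ and $2$, with only $0 < 1$ and $1 < 2$, and let the sets found at $i$ be the subsets of $V_i$. This satisfies $\ST^-$ but not Order.

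Theorem \ref{thm:B} did not require every level to be a slice. That is true, though, by Lemma \ref{lem:STLT} and this observation.

\begin{lem}[Extensionality, Separation]\label{lem:initial}
If a level $t$ is a subset of some member of a chronicle $K$, then $t \in K$.
\end{lem}
\begin{proof}
Let $s$ be minimal among the members of $K$ which include $t$. Then $t \notin s$, since $s = \pot(s \cap K)$. Both sets are levels, so $s \subseteq t$ by Lemma \ref{lem:compare}. Hence $t = s$.
\end{proof}

\section{Quasi-categoricity}\label{s:cat}
For completeness, here is the standard argument from well-ordering to external quasi-categoricity.\footnote{This is \cite[Theorem 6.1]{LT1}. Button refers to \cite{BW} for its proof, and for the internal categoricity results, which I do not revisit. I claim no novelty for this section.}

\begin{thm}[in full second-order semantics]
Up to isomorphism, the models of $\LT$ are the structures $(V_\alpha, \in)$ with $\alpha > 0$.
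\end{thm}
\begin{proof}
Let $M \models \LT$. Since the semantics is full, Theorem \ref{thm:A} lets us list the levels of $M$ in order as $s_\beta$, for $\beta < \alpha$; and $\alpha > 0$ by Stratification. By Lemma \ref{lem:level}, in $M$,
\[ x \in s_\beta \quad\text{iff}\quad x \subseteq s_\gamma \text{ for some } \gamma < \beta. \]
So the least $\beta$ with $a \subseteq s_\beta$ drops when we pass from $a$ to one of its members. Thus $M$ is well-founded and extensional, and by Mostowski's collapse we may take it to be a transitive set. By Separation, it contains all subsets of its members. The display now says that $s_\beta = \bigcup_{\gamma<\beta} \mathcal P(s_\gamma)$. Hence $s_\beta = V_\beta$, and $M = \bigcup_{\beta<\alpha}\mathcal P(V_\beta) = V_\alpha$ by Stratification.

Conversely, $V_\alpha$ is transitive and contains all subsets of its members, so it satisfies Extensionality and Separation. Within it, the $V_\beta$ with $\beta < \alpha$ form a chronicle, since $V_\beta = \pot\{V_\gamma : \gamma < \beta\}$. Lemma \ref{lem:level} yields Stratification.
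\end{proof}

\section{Conclusion, and earlier proofs}\label{s:history}
The well-ordering of the levels rests on two properties, (P) and (W), which can be read directly from the definition of potentiation. Russell's argument gives minimal members, and one minimal counterexample gives linearity. I end by saying which parts of this were already known.

\subsection{Scott, Potter and Button}
The use of Russell's paradox to obtain well-foundedness is due to Scott \cite{Scott}, who drew on Montague \cite{Montague}. Scott's Accumulation axiom, which builds each primitive level from the levels in it, is the ancestor of my definition of a chronicle. Histories are due to Derrick and Potter \cite[ch.~3]{Potter}.

The closest proof is Button's \cite[\S\S3--4]{LT1}, which streamlines Potter's. I have kept his minimality lemma, his slices, and his translation. His proof of Theorem \ref{thm:A} then uses the transitivity of levels (his Lemma 3.4), a minimal counterexample concerning histories (3.7), a decomposition of levels (3.8), and two nested minimal counterexamples (3.9). Here, Lemma \ref{lem:compare} does the work of all four lemmas. And, since it is stated for chronicles, it also replaces his second proof of well-ordering, for slices, and his inductive identification of slices with levels (4.7).

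\subsection{Other treatments of stages}
The stage theories of Shoenfield \cite{Shoenfield} and Boolos \cite{Boolos}, like $\ST$, take `before' to be transitive. Hurkens \cite{Hurkens} proposes an explicit definition of `stage' which likewise makes it unnecessary to postulate well-ordering; I have not compared his argument with mine in detail. Kirst and Smolka \cite{KS} define the stages inductively, using powersets and unions, within second-order ZF. Linearity for inductively generated hierarchies of that kind is traditionally proved by double induction, as in Smullyan and Fitting \cite{SF}. Theorem \ref{thm:A} has neither powersets nor unions available.

\subsection{Comparing ordinals and games}
The shape of Lemma \ref{lem:compare} is familiar from ordinals: classically, $\alpha < \beta$ or $\beta \leq \alpha$. Indeed, reading $\in$ as $<$ and $\subseteq$ as $\leq$, (P) and (W) are classically equivalent to Axioms 7 and 14 of Coquand, Lombardi and Neuwirth \cite[\S2.2]{CLN}. The device of descending on one side and then exchanging the sides is familiar from Conway's recursive ordering of games \cite{Conway}. I do not claim that pattern of argument as mine. My contribution is to notice that it applies to levels straight from their definition, before anything has been proved about histories or about transitivity.

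\appendix
\section{Boolean levels}
Boolean Level Theory \cite{LT3} replaces Separation. Call $a$ \emph{low} iff $a \notin a$, and \emph{high} otherwise. In this appendix, assume only Extensionality and these two axioms:
\begin{description}
\item[Complements.] Each $a$ has an absolute complement $\bar a$, which is high iff $a$ is low.
\item[Low Separation.] If $a$ is low, then $a \cap F$ exists and is low.
\end{description}
Let $\bpot a$ be the set, if there is one, of those $x$ such that $x \subseteq c$ or $\bar x \subseteq c$ for some low $c \in a$. A \emph{bistory} is a low set $h$ with $c = \bpot(c \cap h)$ for all $c \in h$. A \emph{bevel} is a set $\bpot h$, where $h$ is a bistory. Since subsets of low sets are low:
\begin{equation}\label{eq:low}
\text{a low set is in } \bpot a \text{ iff it is a subset of some low member of } a.
\end{equation}

\begin{thm}
Membership well-orders the bevels.\footnote{This is \cite[Theorem 4.1]{LT3}. The first paragraph of the proof follows Button's Lemma A.4.}
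\end{thm}
\begin{proof}
Let $s = \bpot h$, where $h$ is a bistory. Each $c \in h$ is $\bpot(c \cap h)$, and so is a subset of $s$. Suppose $s$ is high. Then $\bar s$ is low, that is, $\bar s \in s$. By \eqref{eq:low}, $\bar s \subseteq c \subseteq s$ for some $c \in h$; so $\bar s$ is empty, and $h \in s$. By \eqref{eq:low} again, $h \subseteq e$ for some low $e \in h$. But then $e = \bpot(e \cap h) = \bpot h = s$, a contradiction. So $s$ is low, as are all members of $h$.

Let $K$ comprise the bevels, and the members of those bistories $h$ for which $\bpot h$ exists. Each member of $K$ is low, and is $\bpot a$ for some $a \subseteq K$. So \eqref{eq:low} gives (P). For (W), let $s = \bpot b$ and $t = \bpot a$ with $a, b \subseteq K$, and take $x \in t$ with $x \notin s$. Some $r \in a$ includes $x$ or $\bar x$, and $r \in t$. If $r \in s$, then some low member of $b$ includes $r$, by \eqref{eq:low}, which puts $x$ in $s$. So $r \notin s$.

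The proofs of Lemmas \ref{lem:min}--\ref{lem:compare} and Theorem \ref{thm:chron} used only (P), (W), Extensionality, and Separation on members of $K$. So they apply here.
\end{proof}

\section{Potential hierarchies}
Potentialist Set Theory, PST, is a tensed version of $\ST$ \cite[\S\S2--3]{LT2}. Like Button, I reason about its Kripke models. Such a model has worlds, a relation $<$ of temporal precedence, and a domain $D_w$ for each world $w$. There are operators for `earlier', `later' and `at some world', and Comprehension holds at each world. Let $M$ be the union of the domains. The axioms of PST amount to this:
\begin{itemize}
\item There is one extensional relation $\in$ on $M$. Each $D_w$ is transitive, and membership at $w$ is the restriction of $\in$ to $D_w$.
\item \emph{Priority.} If $x \in a$ and $a \in D_w$, then $x \in D_v$ for some $v < w$.
\item \emph{Specification.} At any world, if every $F$ existed earlier, then the $F$s form a set.
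\end{itemize}

\begin{thm}
At every world of a model of PST: (i) $\LT$ holds; (ii) every set exists at all later worlds; (iii) some level includes every set; and (iv) each level is, at some world, a level which includes every set.\footnote{This is \cite[Theorem 4.1]{LT2}. The use of persistent sets below imitates Scott's use of grounded sets in \cite{Scott}.}
\end{thm}
\begin{proof}
By Specification, $D_w$ contains the set $S_w$ of things existing both at $w$ and at some earlier world. As in Lemma \ref{lem:STLT}, Separation holds at each world, and $D_w$ consists of the subsets of $S_w$ in $M$. So $M$ satisfies Separation for classes defined by formulas of the form `at some world, \ldots'. All the classes in $M$ used below can be so defined.

Call $x$ \emph{persistent} iff $x \in D_w$ whenever $x \in D_v$ and $v < w$. \emph{A set of persistent things is persistent}: if it exists at $v < w$, then its members exist at both $v$ and $w$, so it is a subset of $S_w$. Let $G_w$ be the set of persistent members of $S_w$. It follows that, if $v < w$, every subset of $G_v$ is in $G_w$.

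Call a world \emph{bad} iff something non-persistent exists there, and suppose some world is bad. Let $d$ be the set of those $x \notin x$ which are in $G_w$ for every bad $w$. As in Lemma \ref{lem:min}, $d \notin G_w$ for some bad $w$. No $v < w$ is bad, since otherwise $d \subseteq G_v$ and so $d \in G_w$. By Priority, then, each set in $D_w$ has only persistent members, and so is persistent. This contradiction proves (ii).

By (ii), $x \in S_w$ iff $x \subseteq S_v$ for some $v < w$. So Separation at $w$ gives the set $\{S_v : v < w\}$, and its potentiation is $S_w$. Thus the $S_w$ form a chronicle in $M$. By Lemmas \ref{lem:level} and \ref{lem:initial}, they are exactly the levels of $M$.

Finally, $D_w$ is transitive and contains all subsets of its members, and $h \subseteq \pot h$ for any $h$. So a set in $D_w$ is a level at $w$ iff it is a level in $M$. Hence $S_w$ witnesses (iii), which gives (i). And any level at $w$ is some $S_v$, which gives (iv).
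\end{proof}

\begin{thebibliography}{99}
\bibitem{Boolos} G.~Boolos. Iteration again. \emph{Philosophical Topics} 17 (1989), 5--21.
\bibitem{LT1} T.~Button. Level Theory, Part 1: Axiomatizing the bare idea of a cumulative hierarchy of sets. \emph{Bulletin of Symbolic Logic} 27 (2021). Parts 1--3 are collected in arXiv:2103.06715.
\bibitem{LT2} T.~Button. Level Theory, Part 2: Axiomatizing the bare idea of a potential hierarchy. \emph{Bulletin of Symbolic Logic} 27 (2021), 461--484.
\bibitem{LT3} T.~Button. Level Theory, Part 3: A boolean algebra of sets arranged in well-ordered levels. \emph{Bulletin of Symbolic Logic} 28 (2022).
\bibitem{BW} T.~Button and S.~Walsh. \emph{Philosophy and Model Theory}. Oxford University Press, 2018.
\bibitem{Conway} J.~H.~Conway. \emph{On Numbers and Games}. Academic Press, 1976.
\bibitem{CLN} T.~Coquand, H.~Lombardi and S.~Neuwirth. Constructive theory of ordinals. In \emph{Mathematics for Computation}, World Scientific, 2023. arXiv:2201.04352.
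\bibitem{Hurkens} A.~J.~C.~Hurkens. Foundation of the cumulative hierarchy of sets. \emph{CWI Quarterly} (1996). \texttt{ir.cwi.nl/pub/18285}.
\bibitem{KS} D.~Kirst and G.~Smolka. Categoricity results for second-order ZF in dependent type theory. In \emph{Interactive Theorem Proving (ITP 2017)}, Springer, 2017.
\bibitem{Montague} R.~Montague. On the paradox of grounded classes. \emph{Journal of Symbolic Logic} 20 (1955), 140.
\bibitem{Potter} M.~Potter. \emph{Set Theory and its Philosophy}. Oxford University Press, 2004.
\bibitem{Scott} D.~Scott. Axiomatizing set theory. In \emph{Axiomatic Set Theory}, Proceedings of Symposia in Pure Mathematics 13, Part II, AMS, 1974, 207--214.
\bibitem{Shoenfield} J.~R.~Shoenfield. Axioms of set theory. In \emph{Handbook of Mathematical Logic}, North-Holland, 1977, 321--344.
\bibitem{SF} R.~M.~Smullyan and M.~Fitting. \emph{Set Theory and the Continuum Problem}. Oxford University Press, 1996.
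\end{thebibliography}

\end{document}
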